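\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bD}{\mathbf{D}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the realization of cohomological relations by smooth forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real cohomology ring of a closed scalable manifold is represented multiplicatively by bounded measurable forms. We show that it need not be represented multiplicatively by smooth forms, nor by forms with any prescribed H\"older exponent. For a single real class we prove a positive result: if a power of the class vanishes, then the same power of some smooth representative vanishes identically.
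\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

In 1931, de Rham proved that the real cohomology of a manifold is computed by its differential forms. The cup product is induced by the wedge product, but a relation between classes holds between their representatives only up to an exact form. Sullivan \cite{S75} observed that on a compact symmetric space the harmonic representatives are closed under multiplication, and that in general there are topological obstructions to this. Indeed, any multiplicative choice of representatives forces the manifold to be formal (cf. \cite{DGMS}, \cite{S77}). Kotschick \cite{Ko} studied the manifolds on which the harmonic forms of some metric give such a choice.

Berdnikov and Manin \cite{BM} dropped the requirement of harmonicity and allowed Whitney's flat forms, i.e., $L^\infty$ forms with $L^\infty$ differential. They proved that a formal simply connected finite complex has multiplicative flat representatives exactly when it has, for infinitely many $p$, $O(p)$-Lipschitz self-maps acting on $H^k$ by $p^k$. They called these spaces \emph{scalable}. Berdnikov, Guth and Manin \cite{BGM} then found an algebraic criterion for scalability. For simply connected manifolds, this solves the problem of multiplicative representatives within the class of flat forms. The forms produced by this theory are weak limits, and these works do not decide whether they can be taken smooth. (In the introduction of \cite{BGM} the condition is written with $\Omega^*(M)$, but the theorem of \cite{BM} quoted there concerns flat forms.)

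We now give precise statements. Non-smooth forms are called closed if they are closed as distributions. A \emph{splitting} of a closed manifold $M$ is a homomorphism of graded algebras $\phi$ from $H^*(M;\R)$ to the closed forms on $M$ such that $\phi(a)$ represents $a$ for every $a$. Suppose that $M$ is simply connected and has dimension $N$. By \cite[Thm.~A]{BM} and \cite[Thm.~C]{BGM}, $M$ is scalable, i.e., it has a flat splitting, if and only if
\begin{equation}\label{e.crit}
M \text{ is formal and the graded algebra } H^*(M;\R) \text{ embeds in } \Lambda^*\R^N .
\end{equation}

\begin{quest}\label{q.1}
Does every closed scalable manifold have a smooth splitting? In other words, does \eqref{e.crit} also solve the problem for the ordinary de Rham complex?
\end{quest}

For a finite dimensional vector space $V$, put
\begin{equation}\label{e.A}
A(V)=\bigoplus_{i\ge 0}\Lambda^{3i}V\subset\Lambda^*V .
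\end{equation}
This algebra is generated by $\Lambda^3V$. Our main theorem answers Question \ref{q.1} negatively.

\begin{thm}\label{t.main}
Let $N\ge 21$ and $N\equiv 3 \pmod 6$. There is a closed, simply connected, scalable smooth manifold $M_N$ of dimension $N$ with $H^*(M_N;\R)\cong A(\R^N)$. It has no splitting of H\"older class $C^\alpha$ for
\begin{equation}
\alpha=\frac{18}{N-1}.
\end{equation}
In particular $M_{21}$ has no smooth or Lipschitz splitting, and for every $\alpha>0$ some closed scalable manifold has no splitting of class $C^\alpha$.
\end{thm}

For the relations satisfied by one class, the answer is the opposite. The \emph{rank} of an $n$-form $\omega$ at $x$ is the least dimension of a subspace $E\subset T_x^*M$ with $\omega_x\in\Lambda^nE$.

\begin{thm}\label{t.one}
Let $M$ be a smooth manifold without boundary, and let $a\in H^n(M;\R)$ with $n\ge2$. If $a^{m+1}=0$ for some $m\ge1$, then $a$ is represented by a smooth closed form $\omega$ of rank at most $nm+1$ at every point. In particular,
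\begin{equation}
\omega^{m+1}=0 .
\end{equation}
\end{thm}

An $n$-form of rank at most $n+1$ is decomposable. So a real class has a smooth, pointwise decomposable representative if and only if its square is zero, and this is always the case in odd degree.

If $M$ is compact and $a$ is rational, Theorem \ref{t.one} follows from rational homotopy theory, because a multiple of $a$ is pulled back from a complex of dimension $nm$. This argument fails for irrational classes. If $x,y$ are the standard generators of $H^3(S^3\times S^3)$, then $x+\sqrt2\,y$ is not pulled back from a $3$-dimensional complex, since $xy\neq0$. Obstructions of this kind are the discontinuous invariants studied by Morita \cite{Mo} for foliations.

The idea behind Theorem \ref{t.main} is the following. Wherever the $9$-forms of a splitting do not all vanish, the relations of $A(\R^N)$ force its $3$-forms to be the triple products of $N$ one-forms. H\"older continuity forces these one-forms to be closed. Their products then give cohomology classes in degrees not divisible by $3$, where $M_N$ has none. We do not characterize the manifolds with a smooth splitting, and we do not know whether $M_N$ has a continuous one.

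The proof of Theorem \ref{t.one} removes the discontinuous invariants by infinite sums of small forms. The infinite repetition goes back to Mather \cite{Ma}, and Tsuboi \cite{Ts} used it in the smooth category with cycles that become rapidly smaller. We encode it by the invertibility of $1-\text{shift}$ and treat $\R$ through binary expansions. These two devices come from the work of Clausen and Scholze \cite{CS}.

Section \ref{s.1} establishes the algebraic and differential rigidity of $A(V)$. Section \ref{s.2} proves Theorem \ref{t.main}. Section \ref{s.3}, which is independent of the other two, proves Theorem \ref{t.one}.

\section{Rigidity of the algebra generated by the third exterior power}\label{s.1}

Here we study homomorphisms from $A(V)$ to an exterior algebra, first at one point and then in families. Section \ref{ss.11} treats dimension nine, and Section \ref{ss.12} reduces the general case to it. Section \ref{ss.13} shows that H\"older one-forms with closed triple products are closed. We often omit the symbol $\wedge$.

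\subsection{Automorphisms in dimension nine}\label{ss.11}

\begin{lemma}\label{l.rank}
Let $W$ be a complex vector space of dimension $9$, and let $0\ne\xi\in\Lambda^3W$. The map $\xi\wedge:\Lambda^3W\to\Lambda^6W$ has rank $20$ if $\xi$ is decomposable, and rank greater than $20$ otherwise.
\end{lemma}

\begin{proof}
For decomposable $\xi$ the rank is $\binom63=20$. Let $\xi$ be indecomposable. Choose a basis in which $e_1e_2e_3$ has coefficient $1$, and put $W''=\langle e_4,\dots,e_9\rangle$. After adding suitable vectors of $W''$ to $e_1,e_2,e_3$, and putting $W'=\langle e_1,e_2,e_3\rangle$, we have
\[
\xi=e_1e_2e_3+\xi_1+\xi_0,\qquad \xi_i\in\Lambda^iW'\otimes\Lambda^{3-i}W''.
\]
For $0\neq\beta\in\Lambda^3W''$, the product $\xi\beta$ has a nonzero component of degree $3$ in $W'$. These products span a space of dimension $20$.

One of $\xi_0,\xi_1$ is nonzero. Choose a monomial occurring in it, and choose basis vectors $u\in W'$ and $v\neq v'\in W''$ which do not occur in this monomial. Then $\xi uvv'$ is nonzero and has no component of degree $3$ in $W'$. So the rank exceeds $20$.
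\end{proof}

We use Chow's theorem \cite{Ch} (cf. \cite[Thm.~10.19]{Ha}): if $n\ne2k$, every projective automorphism of $\mathbb P(\Lambda^k\mathbb C^n)$ preserving the Grassmannian is induced by an element of $GL_n(\mathbb C)$.

\begin{lemma}\label{l.aut}
Every automorphism of the graded algebra $A(\R^9)$ is induced by an element of $GL_9(\R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.rank}, its complexification preserves the decomposable $3$-vectors. By Chow's theorem, and since scalars have cube roots, its degree $3$ part is $\Lambda^3g$ for some $g\in GL_9(\mathbb C)$. As $\Lambda^3\bar g=\Lambda^3g$, we have $\bar g=\zeta g$ with $\zeta^3=1$. The matrix $\zeta^2g$ is real and has the same third exterior power as $g$. Since $\Lambda^3\R^9$ generates $A(\R^9)$, the lemma follows.
\end{proof}

\subsection{Homomorphisms to an exterior algebra}\label{ss.12}

Let $V$ and $E$ be finite dimensional real vector spaces.

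\begin{lemma}\label{l.root}
Let $\psi_0:V\to E$ be a linear map of rank at least $4$. There are a neighborhood $O$ of $\Lambda^3\psi_0$ in $\Hom(\Lambda^3V,\Lambda^3E)$ and a smooth map $\Psi:O\to\Hom(V,E)$ such that $\Psi(\Lambda^3\psi)=\psi$ whenever $\Lambda^3\psi\in O$. In particular, $\Lambda^3\psi=\Lambda^3\psi_0$ implies $\psi=\psi_0$.
\end{lemma}

\begin{proof}
In generic bases, all $4\times4$ minors of $\psi_0$ are nonzero. A real $4\times4$ matrix $B$ satisfies $\det\adj B=(\det B)^3$. So if $\adj B$ is invertible, then
\begin{equation}\label{e.adj}
B=(\det\adj B)^{1/3}(\adj B)^{-1},
\end{equation}
with the real cube root. The entries of $\adj B$ are $3\times3$ minors of $B$, up to sign. Applying \eqref{e.adj} to the $4\times4$ submatrices of $\psi$ expresses every entry of $\psi$ as a smooth function of $\Lambda^3\psi$ near $\Lambda^3\psi_0$.
\end{proof}

\begin{prop}\label{p.alg}
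Let $\phi:A(V)\to\Lambda^*E$ be a homomorphism of graded algebras with $\phi(\Lambda^9V)\ne0$. There is a unique linear map $\psi:V\to E$ such that $\phi$ is the restriction of $\Lambda^*\psi$. Its rank is at least $9$.
\end{prop}

\begin{proof}
Choose bases $(e_i)$ of $V$ and $(\lambda_j)$ of $E^*$ such that
\begin{equation}\label{e.gen}
\langle\phi(e_I),\lambda_J\rangle\ne0\quad\text{for all sets of indices } I,J \text{ with } |I|=|J|=9 .
\end{equation}
This is possible because each of these numbers is a nonzero polynomial function of the two bases. Let $V_I$ be spanned by the $e_i$, $i\in I$, and let $E_J=E/\bigcap_{j\in J}\ker\lambda_j$. Then $\phi$ induces a homomorphism
\[
\phi_{IJ}:A(V_I)\to A(E_J).
\]
By \eqref{e.gen}, it is nonzero in degree $9$. The pairings $\Lambda^{3i}V_I\times\Lambda^{9-3i}V_I\to\Lambda^9V_I$ are nondegenerate, so $\phi_{IJ}$ is injective, and therefore bijective. By Lemma \ref{l.aut}, it is induced by an invertible real matrix $\psi_{IJ}$, whose $3\times3$ minors are the numbers $\langle\phi(e_K),\lambda_L\rangle$ with $K\subset I$, $L\subset J$.

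Suppose that $(I',J')$ is obtained from $(I,J)$ by exchanging one element of $I$ or one element of $J$. The blocks of $\psi_{IJ}$ and $\psi_{I'J'}$ indexed by $(I\cap I',J\cap J')$ have rank $8$ and the same $3\times3$ minors. By Lemma \ref{l.root} they are equal.

Any two pairs $(I,J)$ with $i\in I$, $j\in J$ are joined by a sequence of such exchanges keeping $i$ and $j$. Hence the $\psi_{IJ}$ are the submatrices of a single matrix $\psi$. We have $\Lambda^3\psi=\phi$ in degree $3$, and so $\Lambda^*\psi=\phi$ on $A(V)$. Since $\Lambda^9\psi\neq0$, the rank is at least $9$. Uniqueness follows from Lemma \ref{l.root}.
\end{proof}

\subsection{One-forms with closed triple products}\label{ss.13}

\begin{lemma}\label{l.lin}
Let $\theta_1,\dots,\theta_N\in E$, with $\theta_1,\dots,\theta_9$ linearly independent. If $\beta_1,\dots,\beta_N\in\Lambda^2E$ satisfy
\begin{equation}\label{e.lin}
\beta_a\theta_b\theta_c+\beta_b\theta_c\theta_a+\beta_c\theta_a\theta_b=0\quad\text{for all } a,b,c,
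\end{equation}
then all the $\beta_a$ are zero.
\end{lemma}

\begin{proof}
Choose a basis $(\epsilon_k)$ of $E$ with $\epsilon_a=\theta_a$ for $a\le9$. Let $a,b,c\le9$ be distinct. Multiplying \eqref{e.lin} by $\theta_a$ gives $\beta_a\theta_a\theta_b\theta_c=0$. Given a monomial of degree $2$ not containing $\epsilon_a$, we can choose $b,c$ outside it, so its coefficient in $\beta_a$ is zero. Thus $\beta_a=\sum_{k\ne a}\gamma_{ak}\epsilon_a\epsilon_k$, and \eqref{e.lin} gives
\[
\gamma_{ak}+\gamma_{bk}+\gamma_{ck}=0\quad\text{for } k\notin\{a,b,c\}.
\]
For fixed $k$, all triple sums of at least eight numbers vanish, so these numbers vanish. Hence $\beta_a=0$ for $a\le9$. For $a>9$ we now have $\beta_a\theta_b\theta_c=0$ for all $b,c\le9$, and the argument with monomials gives $\beta_a=0$.
\end{proof}

Let $\B$ be the unit ball of a Euclidean space. Costabel and McIntosh \cite[\S3]{CM} constructed a regularized Poincar\'e operator $R$ on $\B$, with $dR+Rd=\Id$ on forms of positive degree. It is pseudodifferential of order $-1$, and for $0<\alpha<1$ it gives bounded maps
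\begin{equation}\label{e.R}
R:H^{-1}(\B)\to L^2(\B),\qquad R:C^\alpha(\overline\B)\to C^{1,\alpha}(\overline\B).
\end{equation}
We also recall that a product of continuous closed forms is closed, as one sees by mollifying the factors.

\begin{prop}\label{p.closed}
Let $0<\alpha<1$, and let $\psi_1,\dots,\psi_N$ be one-forms on a manifold, locally of class $C^\alpha$, spanning a space of dimension at least $9$ at each point. If all the products $\psi_a\psi_b\psi_c$ are closed, then all the $\psi_a$ are closed.
\end{prop}

\begin{proof}
For forms of class $C^1$ this is Lemma \ref{l.lin} with $\beta_a=d\psi_a$. In general, fix a point and take coordinates centered at it. Replacing the coefficients $\psi_a(x)$ by $\psi_a(rx)$, with $r$ small, we may suppose that on $\B$
\[
\psi_a=\theta_a+u_a,\qquad \|u_a\|_{C^\alpha}\le\varepsilon,
\]
where $\theta_a=\psi_a(0)$ is constant and $\varepsilon\le1$ is as small as we wish. After renumbering, $\theta_1,\dots,\theta_9$ are independent. Below, $C$ denotes constants independent of $\varepsilon$.

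Put $\rho_a=\theta_a+dRu_a$ and $\eta_a=R\,d\psi_a$. Then $\psi_a=\rho_a+\eta_a$, the forms $\rho_a$ are continuous and closed, and by \eqref{e.R}
\begin{equation}\label{e.est}
\|\rho-\theta\|_{L^\infty}\le C\varepsilon,\qquad \|\eta\|_{L^2}\le C\|d\psi\|_{H^{-1}} .
\end{equation}
We have
\begin{align*}
\psi_a\psi_b\psi_c-\rho_a\rho_b\rho_c&=\eta_a\psi_b\psi_c+\rho_a\eta_b\psi_c+\rho_a\rho_b\eta_c\\
&=\eta_a\theta_b\theta_c+\eta_b\theta_c\theta_a+\eta_c\theta_a\theta_b+e_{abc},
\end{align*}
where $|e_{abc}|\le C\varepsilon|\eta|$ pointwise. The left side is closed and $d\eta=d\psi$. Therefore
\[
d\psi_a\,\theta_b\theta_c+d\psi_b\,\theta_c\theta_a+d\psi_c\,\theta_a\theta_b=-de_{abc}.
\]
By Lemma \ref{l.lin}, the constant linear map applied to $d\psi$ on the left has a left inverse. Together with \eqref{e.est}, this gives
\[
\|d\psi\|_{H^{-1}}\le C\|e\|_{L^2}\le C\varepsilon\|\eta\|_{L^2}\le C\varepsilon\|d\psi\|_{H^{-1}} .
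\]
The norm $\|d\psi\|_{H^{-1}}$ is finite, so it is zero when $\varepsilon$ is small. This proves Proposition \ref{p.closed}.
\end{proof}

\section{Scalable manifolds without H\"older splittings}\label{s.2}

The obstruction to a splitting takes the form of a lower bound for Betti numbers. In Section \ref{ss.21} we state this bound and deduce Theorem \ref{t.main}. The bound is proved in Section \ref{ss.22}.

\subsection{A lower bound for Betti numbers}\label{ss.21}

Let $N$ be divisible by $3$, and let $V=\R^N$, with basis $e_1,\dots,e_N$.

\begin{thm}\label{t.betti}
Let $M$ be a closed connected oriented manifold of dimension $N$, and let $0<\alpha<1$. Let $\phi$ be a homomorphism of graded algebras from $A(V)$ to the closed forms of class $C^\alpha$ on $M$, with
\begin{equation}\label{e.vol}
\int_M\phi(e_1\cdots e_N)\neq0 .
\end{equation}
Then $b_k(M)\ge\binom Nk$ for every $k$ with $\min(k,N-k)\ge 9/\alpha$.
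\end{thm}

To construct the examples, we use the realization theorem of Barge \cite{Ba} and Sullivan \cite[Thm.~13.2]{S77} (cf. \cite[\S2]{Su}). Let $N\ge5$ and $N\not\equiv0\pmod4$. Then every simply connected rational space whose rational cohomology is a Poincar\'e duality algebra of formal dimension $N$ has the rational homotopy type of a closed simply connected smooth $N$-manifold.

\begin{proof}[Proof of Theorem \ref{t.main}]
Since $3$ divides $N$, the algebra $A(\Q^N)$ satisfies Poincar\'e duality in dimension $N$. It vanishes in degree $1$. With the zero differential, it is a model of a formal simply connected rational space. As $N$ is odd, this space is realized by a closed simply connected smooth manifold $M_N$. By \eqref{e.crit} and \eqref{e.A}, $M_N$ is scalable.

Put $k=(N-1)/2$. Then $k\equiv1\pmod3$, so $b_k(M_N)=0$. Moreover $\alpha=9/k<1$. A splitting of class $C^\alpha$ would satisfy \eqref{e.vol}, and Theorem \ref{t.betti} would give $b_k(M_N)>0$. Hence there is no such splitting.
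\end{proof}

\subsection{Closed forms in the missing degrees}\label{ss.22}

We keep the hypotheses of Theorem \ref{t.betti} and fix a Riemannian metric on $M$. Let $\phi_x:A(V)\to\Lambda^*T^*_xM$ be the value of $\phi$ at $x$, and consider the open set
\[
U=\{x\in M:\ \phi_x(\Lambda^9V)\ne0\}.
\]
For $x\in U$, Proposition \ref{p.alg} gives a linear map $\psi_x:V\to T^*_xM$ of rank at least $9$ which induces $\phi_x$. By Lemma \ref{l.root}, the one-forms $\psi(e_a)$ are locally of class $C^\alpha$ on $U$. Their triple products are closed, so by Proposition \ref{p.closed} they are closed on $U$.

For $\xi\in\Lambda^kV$, define a $k$-form $P_\xi$ on $M$ by
\begin{equation}\label{e.P}
P_\xi=(\Lambda^k\psi)(\xi)\ \text{ on } U,\qquad P_\xi=0\ \text{ on } M\setminus U .
\end{equation}

\begin{lemma}\label{l.ext}
If $k\ge9/\alpha$, then $P_\xi$ is continuous and closed on $M$.
\end{lemma}

\begin{proof}
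This holds on $U$, so we may suppose that $U\ne M$. Let $\delta(x)$ be the distance from $x$ to $M\setminus U$. The forms in $\phi(\Lambda^9V)$ are of class $C^\alpha$ and vanish outside $U$, so $\|\Lambda^9\psi_x\|\le C\delta(x)^\alpha$. If $s_1\ge s_2\ge\cdots$ are the singular values of $\psi_x$, then
\[
\|\Lambda^k\psi_x\|=s_1\cdots s_k\le(s_1\cdots s_9)^{k/9}=\|\Lambda^9\psi_x\|^{k/9}.
\]
Since $\alpha k/9\ge1$, we obtain $|P_\xi|\le C\delta$. In particular $P_\xi$ is continuous.

Let $\chi$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The function $\chi_t=\chi(\delta/t)$ is Lipschitz with compact support in $U$, so $d(\chi_tP_\xi)=d\chi_t\wedge P_\xi$. This form is bounded uniformly in $t$. It is supported in $\{0<\delta\le2t\}$, whose measure tends to $0$ with $t$. As $\chi_tP_\xi\to P_\xi$ uniformly, we get $dP_\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.betti}]
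For $\xi\in\Lambda^kV$ and $\xi'\in\Lambda^{N-k}V$, we have
\begin{equation}\label{e.pair}
P_\xi\wedge P_{\xi'}=\phi(\xi\xi').
\end{equation}
On $U$ this follows from \eqref{e.P}. Outside $U$ both sides vanish, because $\Lambda^NV=\Lambda^9V\cdot\Lambda^{N-9}V$ in $A(V)$.

By Lemma \ref{l.ext}, $P_\xi$ and $P_{\xi'}$ are closed forms in $L^2$. Suppose that the harmonic part of $P_\xi$ is zero. By the Hodge decomposition, $P_\xi$ is then an $L^2$-limit of smooth exact forms, so $\int_MP_\xi\wedge P_{\xi'}=0$ for all $\xi'$. By \eqref{e.vol} and \eqref{e.pair}, $\xi\xi'=0$ for all $\xi'$, and so $\xi=0$. Thus $\Lambda^kV$ injects into the space of harmonic $k$-forms. This proves Theorem \ref{t.betti}, and with it Theorem \ref{t.main}.
\end{proof}

\section{Forms of small rank in a real cohomology class}\label{s.3}

In Section \ref{ss.31} we reduce Theorem \ref{t.one} to a statement on classifying spaces, Theorem \ref{t.sec}. We prove this statement for all exponentially decaying families of forms at once. Section \ref{ss.32} contains the homological algebra of such families. Section \ref{ss.33} constructs infinite sums in homotopy groups, and Section \ref{ss.34} shows that the obstruction groups vanish.

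\subsection{Classifying spaces of forms}\label{ss.31}

We \textbf{assume} that $m=1$ when $n$ is odd. This is no restriction, since then $a^2=0$. Put $\nu=nm$ and $L=n(m+1)$.

Let $\mathcal F$ be a sheaf of sets on the category of smooth manifolds. Let $|\mathcal F|$ be the simplicial set $p\mapsto\mathcal F(\Delta^p_e)$, where $\Delta_e^p\cong\R^p$ is the extended simplex. A \emph{concordance} between two elements of $\mathcal F(M)$ is an element of $\mathcal F(M\times\R)$ equal to their pullbacks near $M\times(-\infty,0]$ and $M\times[1,\infty)$ respectively. By Madsen and Weiss \cite[\S2.4, App.~A]{MW}, concordance classes correspond naturally to homotopy classes of maps $M\to|\mathcal F|$. The same holds relative to a closed subset near which the elements equal a given base point.

For a manifold $U$, put
\begin{equation}\label{e.Y}
\mathcal Y(U)=\begin{cases}
\{\omega\in\Omega^n(U):\ d\omega=0\}, & n \text{ odd},\\
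\{(\omega,\eta)\in\Omega^n(U)\times\Omega^{L-1}(U):\ d\omega=0,\ d\eta=\omega^{m+1}\}, & n\text{ even}.
\end{cases}
\end{equation}
Let $\mathcal X(U)\subset\mathcal Y(U)$ be the subset where $\omega$ has rank at most $\nu+1$ at every point. Pullback does not increase the rank, so $\mathcal X$ is a subsheaf.

\begin{thm}\label{t.sec}
The inclusion $|\mathcal X|\to|\mathcal Y|$ has a right inverse up to homotopy.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t.one}]
Since $a^{m+1}=0$, any representative of $a$ can be completed to an element of $\mathcal Y(M)$. By Theorem \ref{t.sec}, this element is concordant to an element of $\mathcal X(M)$. Concordant closed forms are cohomologous. Finally $\omega^{m+1}=0$, because $L>\nu+1$.
\end{proof}

\subsection{Sheaves of exponentially decaying families}\label{ss.32}

For positive functions, $f\asymp g$ means that $f/g$ and $g/f$ are bounded. A \emph{weighted set} is a finite or countable set $S$ with a function $w:S\to\Z_{\ge1}$. A morphism is a map $f$ with $w\circ f\asymp w$. Put
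\[
S^+=S\times\Z_{\ge0},\quad w(s,l)=w(s)+l,\quad \iota(s)=(s,0),\quad\sigma(s,l)=(s,l+1).
\]

In this subsection, a \emph{sheaf} is a presheaf of abelian groups on weighted sets which takes finite disjoint unions to products. Thus the coverings are the finite partitions. Evaluation at any $S$ is exact on sheaves, so $\Ext$ groups with values in a sheaf are the same in presheaves as after sheafification. Exactness can be checked on the stalks at ultrafilters of the sets $S$. Tensor products are taken over $\Z$ and sheafified.

\begin{defn}
A sheaf $\pi$ is \emph{summable} if $1-\sigma^*$ is bijective on $\pi(S^+)$ for every $S$. A sheaf, or a chain complex of sheaves bounded below, is \emph{negligible} if all its $\Ext$ groups with values in summable sheaves vanish. A morphism is an \emph{equivalence} if its cone is negligible.
\end{defn}

\begin{lemma}\label{l.fade}
Let $F$ be a sheaf. Suppose that there are natural homomorphisms $h:F(S)\to F(S^+)$ with $\iota^*h=\Id$ and $\sigma^*h=h$. Then $F$ is negligible.
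\end{lemma}

\begin{proof}
The formula $F^+(S)=F(S^+)$ defines an exact functor on sheaves, and $\iota^*$, $\sigma^*$ are natural transformations. Let $\pi$ be summable and $x\in\Ext^p(F,\pi)$. Put $y=x^+\circ h\in\Ext^p(F,\pi^+)$. Then $\sigma^*y=y$ and $\iota^*y=x$. Since $1-\sigma^*$ is an automorphism of $\pi^+$, we get $y=0$ and $x=0$.
\end{proof}

Put
\[
\bR(S)=\{x:S\to\R:\ |x|\le C2^{-cw}\text{ for some } C,c>0\}.
\]
Let $\bD\subset\bR$ be the subsheaf generated by the functions $2^{-f}$, where $f:S\to\Z_{\ge1}$ and $f\asymp w$. Both sheaves are torsion free, hence flat.

These functions $f$ are the morphisms from $S$ to $\Z_{\ge1}$, weighted by the identity. So the free sheaf $P$ on the symbols $[f]$ is projective. With $t[f]=[f+1]$, the sequence
\begin{equation}\label{e.res}
0\longrightarrow P\xrightarrow{\,1-2t\,}P\longrightarrow\bD\longrightarrow0,\qquad [f]\mapsto2^{-f},
\end{equation}
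is exact. To see this, fix an ultrafilter and group the germs of exponents into classes with constant difference. Looking at the smallest exponent in each class shows that $1-2t$ is injective. Modulo its image, any element of the stalk of $P$ is a sum $\sum b_i[f_i]$ with $f_{i+1}-f_i\to\infty$ along the ultrafilter. If $\sum b_i2^{-f_i}=0$, then all $b_i$ vanish. This argument also shows that each stalk of $\bD$ is a direct sum of copies of $\Z[1/2]$, one for each class.

\begin{lemma}\label{l.quot}
Let $i\ge0$, and let each of $G_1,\dots,G_i$ be $\bD$ or $\bR$. Then $(\bR/\bD)\otimes G_1\otimes\cdots\otimes G_i$ is negligible.
\end{lemma}

\begin{proof}
We first note that for $z\in\bR(S^+)$,
\begin{equation}\label{e.dig}
2^{l+1}z(s,l)\text{ is bounded and integer valued}\ \Longrightarrow\ z\in\bD(S^+).
\end{equation}
Indeed, where $z\neq0$ we have $2^{-l-1}\le C2^{-c(w+l)}$, so $l+1\asymp w+l$ on that set.

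Let $\{z\}_l$ be the representative of $z$ modulo $2^{-l}\Z$ in $(-2^{-l-1},2^{-l-1}]$. For $x\in\bR(S)$, put
\[
(h_ix)(s,l)=\{2^{il}x(s)\}_l .
\]
Then $h_ix\in\bR(S^+)$, because
\[
|h_ix|\le\min(2^{il}|x|,2^{-l})\le(2^{-l}|x|)^{1/(i+2)}.
\]
By \eqref{e.dig}, modulo $\bD(S^+)$ the map $h_i$ is additive and satisfies $\sigma^*h_i=2^ih_i$. The function $\iota^*h_ix-x$ is bounded, integer valued and supported where $w$ is bounded, so it lies in $\bD(S)$. Finally, $h_i(2^{-f})$ equals $2^{il-f}$ where $(i+1)l<f$, and is zero elsewhere. On the first set $f-il\asymp w+l$, so $h_i(2^{-f})\in\bD(S^+)$. Thus $h_i$ induces a homomorphism $\bR/\bD\to(\bR/\bD)^+$ with $\iota^*h_i=\Id$.

For $y\in G_j(S)$, put $\tilde y(s,l)=2^{-l}y(s)$. Then $\tilde y\in G_j(S^+)$, $\iota^*\tilde y=y$ and $2\sigma^*\tilde y=\tilde y$. Hence Lemma \ref{l.fade} applies to
\[
h(x\otimes y_1\otimes\cdots\otimes y_i)=h_ix\otimes\tilde y_1\otimes\cdots\otimes\tilde y_i .\qedhere
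\]
\end{proof}

\begin{lemma}\label{l.mult}
For every sheaf $G$, multiplication $\bD\otimes\bD\otimes G\to\bD\otimes G$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\Delta\subset\bD\otimes\bD$ be generated by the elements $2^{-f}\otimes2^{-g}$ with $f-g$ bounded. Doubling is a bijection on the classes of exponents at any ultrafilter. By the description of the stalks, multiplication therefore maps $\Delta$ isomorphically onto $\bD$. So it suffices to prove that $F=((\bD\otimes\bD)/\Delta)\otimes G$ is negligible.

Given $f,g$ and $y\in G(S)$, let $\epsilon$ be the sign of $g-f$, and put $T=\{(s,l):2l\le|g(s)-f(s)|\}$. On $T$ we have $w+l\asymp w$, so $y$ can be pulled back to $T$. Define
\begin{equation}\label{e.h}
h(2^{-f}\otimes2^{-g}\otimes y)=
\begin{cases}2^{-f-\epsilon l}\otimes2^{-g+\epsilon l}\otimes y&\text{on } T,\\ 0&\text{on } S^+\setminus T.\end{cases}
\end{equation}
This is zero in $F(S^+)$ over any subset of $S$ where $f-g$ is bounded. Over the subset where $|f-g|>2$, consider the three operations of replacing $2^{-f}$ by $2\cdot2^{-f-1}$, replacing $2^{-g}$ by $2\cdot2^{-g-1}$, and replacing $l$ by $l+1$. Each changes \eqref{e.h} only near the end of the range of $l$, where the two exponents have bounded difference. So none of them changes its class in $F(S^+)$.

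By the presentation \eqref{e.res}, $h$ is therefore well defined on $F$, and $\sigma^*h=h$. Clearly $\iota^*h=\Id$. We conclude by Lemma \ref{l.fade}.
\end{proof}

\begin{prop}\label{p.tensor}
\begin{enumerate}
\item If $\pi$ is summable, then $\Ext^p(\bR,\pi)=0$ for $p\ge2$.
\item The sheaf $\Sym^i\bR\otimes\Lambda^j\bR$ is negligible for $j\ge2$. For $j\le1$ and $i+j\ge1$, its multiplication map to $\bR$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l.quot}, $\bD\to\bR$ is an equivalence, so (1) follows from \eqref{e.res}. Let $r\ge1$. Replacing one factor at a time, Lemma \ref{l.quot} shows that $\bD^{\otimes r}\to\bR^{\otimes r}$ is an equivalence. By Lemma \ref{l.mult}, so is $\bD^{\otimes r}\to\bD$. Hence multiplication $\bR^{\otimes r}\to\bR$ is an equivalence.

This map is symmetric, so the symmetric group acts trivially on the $\Q$-vector spaces $\Ext^*(\bR^{\otimes r},\pi)$. Applying the idempotent which defines the summand $\Sym^i\bR\otimes\Lambda^j\bR$ of $\bR^{\otimes(i+j)}$ gives (2).
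\end{proof}

\subsection{Infinite sums in homotopy groups}\label{ss.33}

For a weighted set $S$, let $\Omega^*_S(U)$ consist of the families $(\omega_s)_{s\in S}$ of smooth forms on $U$ such that $s\mapsto\|\omega_s\|_{C^r(K)}$ belongs to $\bR(S)$ for every $r$ and every compact $K\subset U$. Define $\mathcal X_S\subset\mathcal Y_S$ as in Section \ref{ss.31}, with $\Omega^*_S$ in place of $\Omega^*$. Put
\[
X(S)=|\mathcal X_S|,\qquad Y(S)=|\mathcal Y_S|,
\]
with the zero family as base point. These are simplicial presheaves on weighted sets. For $S$ a point we recover $|\mathcal X|$ and $|\mathcal Y|$.

\begin{lemma}\label{l.sum}
For $k\ge2$, the sheaves $\pi_kX$ and $\pi_kY$ are summable.
\end{lemma}

\begin{proof}
The proof is the same for both. The group $\pi_kX(S^+)$ consists of the compactly supported elements of $\mathcal X_{S^+}(\R^k)$, up to concordances supported in $K\times\R$ with $K$ compact. Addition is by juxtaposition. Translations and positive homotheties do not change the class of an element.

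Let $z=(z_{s,l})$ be supported in the unit ball $\B$. For $t\ge0$, put
\[
g_t(x)=\frac{e_1}{t+1}+\frac{x}{10(t+1)^2}.
\]
For each $t$, the balls $g_{j+t}(\overline\B)$, $j=0,1,\dots$, are disjoint. Define
\begin{equation}\label{e.T}
(\Sigma z)_{s,l}=\sum_{j\ge0}(g_j^{-1})^*z_{s,l+j}.
\end{equation}
The $C^r$ norm of the $j$-th term is at most $C(j+1)^{C}2^{-c(w(s)+l+j)}$, with $C,c$ depending on $r$. So the series converges in $C^\infty$ and has the required decay. The supports are disjoint, so the equations \eqref{e.Y} and the rank condition still hold. Thus $\Sigma z\in\mathcal X_{S^+}(\R^k)$, and $\sigma^*\Sigma z=\Sigma\sigma^*z$.

The term $j=0$ of \eqref{e.T} represents $[z]$, and it is separated from the others by a hyperplane. Let $\tau:\R\to[0,1]$ be smooth, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. Take the sum over $j\ge0$ of the pullbacks of $z_{s,l+1+j}$ by the maps $(x,t)\mapsto g_{j+\tau(t)}^{-1}(x)$. The same estimates show that this is a concordance from $\Sigma\sigma^*z$ to the sum of the terms $j\ge1$ of \eqref{e.T}. Therefore
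\begin{equation}\label{e.sw}
[\Sigma z]=[z]+[\Sigma\sigma^*z]=[z]+\sigma^*[\Sigma z].
\end{equation}
So $1-\sigma^*$ is surjective.

Suppose that $z$ is concordant to $\sigma^*z$. After a homothety, the concordance is supported in $\B\times\R$. Applying \eqref{e.T} to it gives $[\Sigma z]=[\Sigma\sigma^*z]$, and then $[z]=0$ by \eqref{e.sw}. So $1-\sigma^*$ is injective.
\end{proof}

\subsection{Vanishing of the obstruction groups}\label{ss.34}

Let $Z^k_S\subset\Omega^k_S$ be the subsheaf of closed families. The simplicial groups $|\Omega^k_S|$ are contractible, because multiplication by $\tau(t)$ gives concordances to zero. The usual Poincar\'e homotopy on $\Delta^p_e$ preserves the decay, so the sequences
\[
0\to|Z^k_S|\to|\Omega^k_S|\xrightarrow{d}|Z^{k+1}_S|\to0
\]
are exact. Since $|Z^0_S|=\bR(S)$ is discrete, $|Z^k_S|$ is an Eilenberg--MacLane space $K(\bR(S),k)$, naturally in $S$. The group $\bR(S)$ is a $\Q$-vector space. So the reduced integral homology of this space lies in the degrees $ik$, $i\ge1$, where it equals $\Sym^i\bR(S)$ for $k\ge2$ even and $\Lambda^i\bR(S)$ for $k$ odd.

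We write $\widetilde C_*$ for reduced integral chains, and we use the spectral sequence
\begin{equation}\label{e.ss}
\Ext^p(H_q(C_*),\pi)\Longrightarrow\Ext^{p+q}(C_*,\pi).
\end{equation}

\begin{lemma}\label{l.van}
If $\pi$ is summable, then $\Ext^p(\widetilde C_*(Y),\pi)=0$ for $p\ge\nu+2$.
\end{lemma}

\begin{proof}
If $n$ is odd, then $Y=K(\bR,n)$ and $\nu=n$. The assertion follows from \eqref{e.ss} and Proposition \ref{p.tensor}.

Let $n$ be even. Put $B=|Z^n_\bullet|$ and $G=|Z^{L-1}_\bullet|$, and let $u\in H^n(B;\bR)$ be the fundamental class. By \eqref{e.Y}, $Y\to B$ is a principal $G$-fibration with $k$-invariant $u^{m+1}$. Filter $C_*(Y)$ by the complexes $C_*(Y)\otimes^{\mathbb L}_{C_*(G)}\tau_{\ge q}C_*(G)$, where $\tau_{\ge q}$ is the canonical truncation. This filtration is natural in $S$, and its $q$-th term has no homology below degree $q$. Its graded pieces are
\[
C_*(B)\otimes\Lambda^j\bR\,[j(L-1)],\qquad j\ge0,
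\]
and it gives the Serre spectral sequence from the second page on. By Proposition \ref{p.tensor} and \eqref{e.ss}, the pieces with $j\ge2$ are negligible. Hence $\widetilde C_*(Y)$ is equivalent to the homotopy fiber of a morphism
\[
\kappa:\widetilde C_*(B)\to C_*(B)\otimes\bR\,[L],
\]
which induces on homology, up to sign, the cap product with $u^{m+1}$.

For $i\ge m+1$, consider the maps of homology sheaves
\[
\Sym^i\bR\xrightarrow{\ \cap\, u^{m+1}\ }\Sym^{i-m-1}\bR\otimes\bR\xrightarrow{\ u^{i-m-1}\ }\bR .
\]
The second map is $(i-m-1)!$ times multiplication. The composite is evaluation of $u^i$, which is $i!$ times multiplication. Both are equivalences by Proposition \ref{p.tensor}, and so is the first map.

By \eqref{e.ss}, the restriction of $\kappa$ to $\tau_{>\nu}\widetilde C_*(B)$ is thus an equivalence. So $\widetilde C_*(Y)$ is equivalent to $\tau_{\le\nu}\widetilde C_*(B)$. The nonzero homology sheaves of this complex lie in degrees at most $\nu$ and are equivalent to $\bR$. The lemma now follows from Proposition \ref{p.tensor}(1) and \eqref{e.ss}.
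\end{proof}

We use obstruction theory for diagrams (cf. \cite{DK}) in the following form. Let $X\to Y$ be a map of pointed simplicial presheaves on a small category, such that all $Y(S)$ and all homotopy fibers $F(S)$ are simply connected. The obstructions to lifting the identity of $Y$ through the Moore--Postnikov tower lie in the groups
\begin{equation}\label{e.obs}
\Ext^{k+1}(\widetilde C_*(Y),\pi_kF).
\end{equation}
If these groups vanish, the map has a right inverse in the homotopy category of presheaves, with objectwise weak equivalences.

\begin{proof}[Proof of Theorem \ref{t.sec}]
By the description above, each $Y(S)$ is simply connected. The rank condition is empty on manifolds of dimension at most $\nu+1$, so $X(S)$ and $Y(S)$ have the same $(\nu+1)$-skeleton. Hence $\pi_kF=0$ for $k\le\nu$.

For $k\ge\nu+1$, the sheaf $\pi_kF$ is summable, by Lemma \ref{l.sum}, the long exact homotopy sequence and the five lemma. By Lemma \ref{l.van}, all the groups \eqref{e.obs} vanish. So $X\to Y$ has a right inverse up to homotopy. Evaluating it at the one-point weighted set proves Theorem \ref{t.sec}, and with it Theorem \ref{t.one}.
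\end{proof}

\end{document}
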